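\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Qb{{\overline{\mathbb Q}}}
\def\cL{{\mathscr L}}
\def\cM{{\mathscr M}}
\def\cO{{\mathscr O}}
\def\dR{{\mathrm{dR}}}
\def\Coker{\mathrm{Coker}}
\def\Ker{\mathrm{Ker}}
\def\Image{\mathrm{Im}}
\def\Ext{\mathrm{Ext}}
\def\Gr{\mathrm{Gr}}
\def\Sol{\mathrm{Sol}}
\def\Per{\mathrm{Period}}
\def\lra{\longrightarrow}
\def\ot{\otimes}
\def\ol#1{\overline{#1}}
\def\a{\alpha}
\def\b{\beta}

\begin{document}

\title{CM Periods, CM Regulators and Cauchy Transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

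\begin{abstract}
We give a short proof of the period formula and the regulator formula of Asakura and Otsubo for fibrations whose relative $H^1$ has rank two over a number field. Both are read off from one period matrix, which we obtain by applying the hypergeometric differential operator to the Cauchy transform of a solution.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{AO2}, extending their work \cite{AO1} on a particular family of curves, Asakura and Otsubo studied fibrations $f\colon X\to\P^1$ whose relative $H^1$ has rank two over a number field and degenerates totally at $t=1$. The base change by $t\mapsto t^l$ gives rise to an extension
\[
0\lra H\lra M\lra E\lra 0
\]
of mixed de Rham-Hodge structures, in which $H$ and $E$ have rank one over a number field. Their first theorem expresses the periods of $H$ by values of the gamma function, as predicted in the abelian case by the Gross-Deligne conjecture \cite{Gross}. Their second theorem expresses the extension class, which is a part of Beilinson's regulator on $H^3_{\cM}(-,\Q(2))$, by a value of ${}_3F_2$. The purpose of this paper is to give a simpler proof of both (Theorems \ref{period} and \ref{regulator}).

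The proof in \cite{AO2} integrates holomorphic $2$-forms over Lefschetz thimbles. These forms are related to hypergeometric functions only through an undetermined differential operator, so a determinant argument is needed to find one whose class is non-zero. The proof also uses the uniformization of a degenerating abelian variety, the extension data of a limiting mixed Hodge structure, Verdier duality, relative de Rham cohomology, and transformation and contiguity formulas for ${}_3F_2$.

We use none of these. Instead we compute the comparison isomorphism of $M$ directly. As in \cite{AO2}, rigidity identifies each eigencomponent of the coefficient system with the solution sheaf of a hypergeometric operator $P$. A solution $y$ on the interval $(0,1)$ defines a cohomology class, and so does a rational function $r$. The two classes agree if the equation $Pg=r$ has a solution on $\C\setminus[0,1]$ which jumps by $y$ across the interval. The Cauchy transform of $y$ has this jump, and integration by parts gives
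\begin{equation}\label{intro-eq}
P\left(\int_0^1\frac{y(w)}{w-t}\,dw\right)
=u_1u_2\int_0^1y(w)\,\frac{dw}{w}+\kappa\,\frac{t}{t-1},
\end{equation}
where $u_1,u_2$ are the exponents of $P$ at $0$ and $y=-\kappa\log(1-t)+O(1)$ at $1$. For two standard solutions $y$, the integral on the right is respectively the gamma product and the ${}_3F_2$-value. This determines the period matrix of $M$ up to one scalar, and the scalar is fixed by a double residue.

Concerning other approaches, the period formula is also covered by work of Asakura and Fres\'an announced in \cite{AO2}, where it is noted that their method does not seem to reach the regulator. A one-parameter version of both formulas is proved in \cite{AO3}, by the method of \cite{AO2} and under an extra assumption on the exponents. In \cite[\S4]{AOT} the same ${}_3F_2$-value is found as a regulator of a Fermat surface.

The tools we use are known. The rigidity argument goes back to Riemann and Levelt \cite[Theorem 3.5]{BH}. Difference equations for Mellin transforms of periods are studied in \cite{LS} and \cite{BV}. That the Cauchy transform of a solution satisfies an inhomogeneous equation with rational right-hand side is shown in \cite[\S5]{BB}, where it is attributed to Kisunko. Solutions of inhomogeneous hypergeometric equations which are single-valued near $\infty$ are used to compute normal functions in \cite[\S4]{Kerr}. Our contribution is to read \eqref{intro-eq} as the Betti-de Rham comparison, and to deduce the two theorems from it.

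\medskip

\noindent{\bf Notations.}
We regard $\Qb$ as a subfield of $\C$, and write $z\sim z'$ if $z/z'\in\Qb^\times$. We put
\[
S:=\P^1\setminus\{0,1,\infty\},\qquad
\Gamma\left({a_1,a_2\atop b_1,b_2}\right):=\frac{\Gamma(a_1)\Gamma(a_2)}{\Gamma(b_1)\Gamma(b_2)}.
\]
For a local system on $S$, $T_p$ denotes the continuation of sections along a positive loop around $p$. The loops are based on $(0,1)$ and chosen so that $T_0T_1T_\infty=1$. For $a,b,u\in\Q\setminus\Z$ we put
\begin{equation}\label{R-def}
c_n:=\frac{\Gamma(a+n)\Gamma(b+n)}{\Gamma(a+b+n)\,n!},\qquad
R(u):=\sum_{n\ge0}\frac{c_n}{u+n}
=\frac{B(a,b)}{u}\,{}_3F_2\left({a,b,u\atop a+b,u+1};1\right).
\end{equation}
Since $nc_n\to1$, the series defines a meromorphic function of $u\in\C$ without poles outside $\Z$. When $a+b\in\Z_{\le0}$, we take the series as the meaning of the product $B\cdot{}_3F_2$.

\section{De Rham-Hodge Structures and Periods}

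\subsection{Periods}
A \emph{mixed de Rham-Hodge structure} $H$ is a mixed Hodge structure $H_B$ over $\Q$ together with a $\Qb$-structure $H_\dR$ on $H_\C:=\C\ot H_B$ over which both filtrations are defined. The twist $H(n)$ has $H(n)_B=(2\pi i)^nH_B$ and $H(n)_\dR=H_\dR$.

Suppose that a finite product of number fields acts on $H$, and let $\psi$ be a character of this algebra with values in $\Qb$. We write $H_B^\psi\subset\Qb\ot H_B$ and $H_\dR^\psi\subset H_\dR$ for the eigenspaces. If they are lines, the \emph{period} is defined up to $\Qb^\times$ by
\[
H_\dR^\psi=\Per(H^\psi)\cdot H_B^\psi .
\]
For example, $\Q(-2)$ has period $(2\pi i)^2$.

\subsection{Extensions}\label{ext-sect}
Let $0\to H\to M\to E\to0$ be exact, where $H$ has weight $2$ and $E$ is a sum of copies of $\Q(-2)$. Lift $x\in E(2)_B$ to $x_B\in M(2)_B$ and to $x_\dR\in F^2M_\dR$. The connecting homomorphism is given, up to a sign convention, by
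\[
\rho(x)=x_B-x_\dR\in H_\C/(F^2H_\dR+H(2)_B)\cong\Ext^1(\Q,H(2)).
\]
Suppose that an algebra as above acts on the sequence and that $H_\dR^\psi$ is a line. The coordinate of the $\psi$-component of $\rho(x)$ with respect to a basis of $H_\dR^\psi$ is an element
\[
\rho^\psi(x)\in\C\big/\bigl(\Qb\,\delta_\psi+\Qb\,(2\pi i)^2\Per(H^\psi)^{-1}\bigr),
\qquad\delta_\psi:=\dim F^2H^\psi_\dR .
\]
A change of basis multiplies it by an element of $\Qb^\times$.

\section{Fibration with Relative Multiplication}

\subsection{Setting and notation}\label{setting}
Let $X$ be a smooth projective variety over $\Qb$, and let $f\colon X\to\P^1$ be a surjective morphism which is smooth over $S$. Let $V$ be a direct summand of the variation of de Rham-Hodge structure $R^1f_*\Q|_S$, with multiplication by a number field $K$. We assume the following.
\begin{enumerate}
\item[\bf(a)] $V$ has rank two over $K$.
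\item[\bf(b)] $T_1$ is unipotent on $V$, and $T_1\ne1$.
\end{enumerate}
Given {\bf(a)}, condition {\bf(b)} says that $N=\log T_1$ is nilpotent of rank $\frac12\mathrm{rank}_\Q V$. In particular $\Ker N=\Image N$. The setting of \cite{AO2} is the case $V=R^1f_*\Q|_S$. Allowing a summand also covers the setting of \cite[\S3.1]{AOT}.

For $\chi\colon K\hookrightarrow\Qb$, consider the monodromy of the periods $\int_\gamma\omega$ with $\omega$ in the $\chi$-part of $V_\dR$, that is, the monodromy of the dual of the local system $V^\chi$. Its local eigenvalues are roots of unity. We write them as $e^{2\pi i\a_j^\chi}$ at $0$ and $e^{2\pi i\b_j^\chi}$ at $\infty$ ($j=1,2$), with any choice of $\a_j^\chi,\b_j^\chi\in\Q$. This is the convention of \cite[\S5.1]{AO2}. The four numbers have integral sum because $\det T_1=1$.

Let $l\ge1$ and $\pi(t)=t^l$. The algebra $K[\mu_l]=\prod_iK_i$ acts on
\[
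\cM^{(l)}:=\pi_*\Q\ot V .
\]
Its characters are the $\psi=\varepsilon_k\ot\chi$, where $k\in\Z$ and $\varepsilon_k(\zeta)=\zeta^k$. Let $e_i$ be the idempotent of the field $K_i$, and let $I_i$ be the set of characters which factor through $K_i$. If $\psi\in I_i$, then its complex conjugate $\ol\psi=\varepsilon_{-k}\ot\ol\chi$ also lies in $I_i$.

The $\varepsilon_k$-part of $\pi_*\cO$ is generated by $t^{k/l}$. Hence the eigenvalues of $T_0$ and $T_\infty$ on the local system $\cM^{(l)}$ are
\begin{equation}\label{exponents}
e^{\mp2\pi i(\a_j^\chi+k/l)}\quad\text{and}\quad e^{\mp2\pi i(\b_j^\chi-k/l)},
\end{equation}
with the upper sign on the $\psi$-part and the lower sign on the $\ol\psi$-part.

\subsection{Cohomology}
Let $j\colon S\hookrightarrow\P^1$ be the inclusion and $\Delta_p^*$ a small punctured disk at $p$. Put
\[
H^{(l)}:=H^1(\P^1,j_*\cM^{(l)}),\quad M^{(l)}:=H^1(S,\cM^{(l)}),\quad E_p:=H^1(\Delta_p^*,\cM^{(l)}).
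\]
Let $U\to S$ be the fiber product of $f$ and $\pi$ over $S$. It is smooth and projective over $S$, and $\cM^{(l)}$ is a direct summand of its relative $H^1$. We use the following general facts from Hodge theory over a curve (\cite{Schmid}, \cite[\S\S13--15]{Zucker}, \cite{Saito}; see \cite{KO} for the de Rham side).
\begin{enumerate}
\item[(H1)] The exact sequence $0\to H^{(l)}\to M^{(l)}\to E_0\oplus E_1\oplus E_\infty$ is one of mixed de Rham-Hodge structures with multiplication by $K[\mu_l]$. Here $H^{(l)}$ has weight $2$, and $M^{(l)}_\dR$ is the algebraic de Rham cohomology of the Gauss-Manin connection.
\item[(H2)] $E_1=(\Coker N)(-1)$, where $N$ acts on the limiting mixed Hodge structure of $\cM^{(l)}$ at $t=1$. The weight filtration of the latter is $W_0=\Image N\subset W_1=\Ker N\subset W_2$, with $W_2$ the whole space.
\item[(H3)] The Leray spectral sequence of $U\to S$ respects the mixed de Rham-Hodge structures. Since $S$ is an affine curve, it embeds $M^{(l)}$ in $H^2(U)$.
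\end{enumerate}

We describe the Betti side by cutting $S$ along $(0,1)$. Cover $S$ by
\[
S_1:=\C\setminus[0,1],\qquad S_2:=\{t\mid 0<\mathrm{Re}\,t<1\}.
\]
Let $\cL$ be a local system on $S$ and put $L:=\Gamma(S_2,\cL)=\Gamma((0,1),\cL)$. For $y\in L$, let $[y]\in H^1(S,\cL)$ be the class of the \v{C}ech cocycle which equals $y$ on the upper half of $S_1\cap S_2$ and $0$ on the lower half.

\begin{lem}\label{cut}
\textup{(i)} The image of $[y]$ in $H^1(\Delta_1^*,\cL)=L/(T_1-1)L$ is the class of $\pm y$.

\textup{(ii)} If $T_\infty-1$ is invertible, then $y\mapsto[y]$ is an isomorphism $L\cong H^1(S,\cL)$.
\end{lem}

\begin{proof}
A small circle around $1$ crosses $(0,1)$ exactly once, which gives (i). In (ii), $S_1$ is a punctured disk around $\infty$, so $H^\bullet(S_1,\cL)=0$. The Mayer-Vietoris sequence therefore reads $0\to L\to L\oplus L\to H^1(S,\cL)\to0$, and its first map is the diagonal.
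\end{proof}

\begin{lem}\label{tate}
The map $M^{(l)}\to E_1$ is surjective, and $E_1$ is a sum of copies of $\Q(-2)$ as a de Rham-Hodge structure.
\end{lem}

\begin{proof}
Surjectivity follows from Lemma \ref{cut} (i). Since $\pi$ is unramified over $1$, we have $\Ker N=\Image N$ on $\cM^{(l)}$. So $E_1$ has weight $4$ by (H2), and it is a subquotient of $\Gr^W_4H^2(U)$ by (H3).

Compactify $U$ over $\Qb$ by a simple normal crossing divisor, and let $Z$ be the disjoint union of the pairwise intersections of its components. The double residue, which is defined over $\Qb$ on logarithmic forms, embeds $\Gr_4^WH^2(U)$ in $H^0(Z)(-2)$ \cite[\S3.2]{HodgeII}. The latter is a sum of copies of $\Q(-2)$. A subobject of such a sum is determined by its Betti part and is again such a sum, and the same holds for the quotient.
\end{proof}

\section{Main Theorems}

From now on we fix $i$ and assume that
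\begin{equation}\label{cond}
\frac kl+\a_1^\chi,\quad\frac kl+\a_2^\chi,\quad\frac kl-\b_1^\chi,\quad\frac kl-\b_2^\chi\ \notin\Z
\end{equation}
for some $\varepsilon_k\ot\chi\in I_i$. By \eqref{exponents}, this says that the determinants of $T_0-1$ and $T_\infty-1$ on $e_i\cM^{(l)}$, which lie in the field $K_i$, are non-zero. Hence \eqref{cond} holds for every element of $I_i$, and $e_iE_0=e_iE_\infty=0$. Writing $H:=e_iH^{(l)}$, $M:=e_iM^{(l)}$ and $E:=e_iE_1$, we get an exact sequence
\begin{equation}\label{seq}
0\lra H\lra M\lra E\lra0 .
\end{equation}
By Lemma \ref{cut} for $\cL=e_i\cM^{(l)}$, its Betti realization is
\begin{equation}\label{seqB}
0\lra(T_1-1)L\lra L\lra L/(T_1-1)L\lra0 .
\end{equation}
Thus $H$ and $E$ have rank one over $K_i$. By Lemma \ref{tate}, \S\ref{ext-sect} applies to \eqref{seq}.

\subsection{Period formula}
\begin{thm}[{\cite[Theorem 4.1]{AO2}}]\label{period}
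For $\psi=\varepsilon_k\ot\chi\in I_i$ we have
\[
\Per(H^\psi)\sim2\pi i\,\Gamma\left({k/l+\a_1^\chi,\ k/l+\a_2^\chi\atop k/l-\b_1^\chi,\ k/l-\b_2^\chi}\right).
\]
\end{thm}

By the reflection formula, this gives $\Per(H^\psi)\Per(H^{\ol\psi})\sim(2\pi i)^2$. So $\rho^{\ol\psi}$ takes values in $\C/(\Qb\,\delta_{\ol\psi}+\Qb\,\Per(H^\psi))$.

\subsection{Regulator formula}
\begin{thm}[{\cite[Theorem 4.3]{AO2}}]\label{regulator}
Let $\psi=\varepsilon_k\ot\chi\in I_i$ and put
\[
a=\a_1^\chi+\b_1^\chi,\qquad b=\a_1^\chi+\b_2^\chi,\qquad u=\a_1^\chi+k/l .
\]
Then $a,b\notin\Z$, and for each $x\in E(2)_B$ there are $C_1,C_2\in\Qb$ such that
\[
\rho^{\ol\psi}(x)=C_1+C_2\,B(a,b)\,{}_3F_2\left({a,b,u\atop a+b,u+1};1\right),
\]
with $C_2\ne0$ if $x\ne0$.
\end{thm}

\begin{rem}
The statement in \cite{AO2} allows a third term, a gamma product multiplied by a constant $c$ which is a linear combination of $1$ and logarithms. Theorem \ref{regulator} says that one may take $c=0$. This sharper form is not new: it is quoted in \cite[Theorem 3.1]{AOT} from a later version of \cite{AO2}.

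The character $\ol\psi$ is written $\varepsilon_{-k}\ot{}^t\chi$ in \cite{AO2}, where $g\mapsto{}^tg$ is the involution of $K$ adjoint for the polarization. The two agree. Indeed, a non-zero vector $w$ of pure Hodge type in the $\chi$-part satisfies $(w,\ol w)\ne0$, and $(gw,\ol w)=(w,{}^tg\,\ol w)$ gives $\chi(g)=\ol\chi({}^tg)$.
\end{rem}

\section{Key Lemmas}\label{key-sect}

Fix $\varphi\in I_i$. Let $\cL$ be the $\varphi$-part of the local system $\Qb\ot\cM^{(l)}$, and let $L=\Gamma((0,1),\cL)$. Write the eigenvalues of $T_0$ and $T_\infty$ on $\cL$ as $e^{2\pi iu_j}$ and $e^{2\pi iv_j}$, where $u_j,v_j\in\Q\setminus\Z$ are chosen so that
\begin{equation}\label{normal}
u_1+u_2+v_1+v_2=1,\qquad u_1,u_2>0 .
\end{equation}
Put $a:=u_1+v_1$, $b:=u_1+v_2$ and
\[
P:=(D-u_1)(D-u_2)-t(D+v_1)(D+v_2),\qquad D:=t\frac d{dt}.
\]
The operator $P$ is Fuchsian, with exponents $u_1,u_2$ at $0$, exponents $0,0$ at $1$, and exponents $v_1,v_2$ at $\infty$. Let $\Sol(P)$ be its sheaf of holomorphic solutions on $S$. Let $(\cO_S^2,\nabla_P)$ be the connection over $\Qb$ whose horizontal sections are the pairs $(y,y')$ with $Py=0$.

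\subsection{Key Lemma 1}
\begin{lem}[Key Lemma 1]\label{key1}
The local system $\cL_\C$ is irreducible, $a,b\notin\Z$, and the $\varphi$-part of the Gauss-Manin connection on $\cM^{(l)}$ is isomorphic over $\Qb$ to $(\cO_S^2,\nabla_P)$.
\end{lem}

\begin{proof}
Consider a local system of rank two with $T_1\ne1$ unipotent, and let $w$ span $\Ker(T_1-1)$. Suppose that $w$ is not an eigenvector of $T_0$. Then $T_0$ and $T_\infty^{-1}=T_0T_1$ both send the first vector of the basis $w,T_0w$ to the second. So they are the companion matrices of their characteristic polynomials, and these polynomials determine the local system.

By Deligne's theorem \cite[4.2.6]{HodgeII}, $\cL_\C$ is semisimple. Since $T_1$ is not diagonalizable, $\cL_\C$ is irreducible, and the above applies to it. The two companion matrices are distinct and have the same determinant, so they have no common eigenvalue. In particular $a,b\notin\Z$.

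On $\Sol(P)$, the double exponent $0$ makes $T_1$ unipotent and non-trivial. The eigenvalues of $T_0$ and $T_0T_1$ are the same as on $\cL$. As they have none in common, $w$ is again not an eigenvector of $T_0$. Hence $\cL_\C\cong\Sol(P)$.

Both connections have regular singularities, so they are isomorphic over $\C$ by the Riemann-Hilbert correspondence \cite[II, 5.9 and 7.9]{Deligne}. The horizontal homomorphisms between them form the kernel of a $\Qb$-linear map, and kernels commute with extension of scalars. So there is a non-zero one over $\Qb$, and it is an isomorphism by irreducibility.
\end{proof}

We fix such an isomorphism, and thereby identify $\cL_\C$ with $\Sol(P)$. Let
\[
\partial\colon\Gamma(S^{an},\cO)\lra H^1(S,\Sol(P))=M_\C^\varphi
\]
be the connecting map of $0\to\Sol(P)\to\cO\xrightarrow{P}\cO\to0$. The equation $Pg=r$ is equivalent to $\nabla_P(g,g')=\bigl(0,\,r/(t^2(1-t))\bigr)dt$, so $\partial r$ is the class of this $1$-form. Therefore
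\begin{equation}\label{xi}
\xi_1:=\partial(u_1u_2),\qquad\xi_2:=\partial\Bigl(\frac t{t-1}\Bigr)
\end{equation}
belong to $M_\dR^\varphi$.

\subsection{Key Lemma 2}
The substitution $y=t^{u_1}h$ turns $Py=0$ into Gauss's equation for $h$ with parameters $(a,b;a+b)$. Hence, with $c_n$ as in \eqref{R-def},
\[
F_1:=t^{u_1}\,{}_2F_1\left({a,b\atop1};1-t\right),\qquad
F_2:=t^{u_1}\sum_{n\ge0}c_nt^n
\]
are solutions on $(0,1)$. By the classical expansion \cite[15.8.10]{NIST},
\begin{equation}\label{log}
F_2+F_1\log(1-t)\ \text{ is holomorphic at }t=1 .
\end{equation}

\begin{lem}[Key Lemma 2]\label{key2}
There is $\lambda\in\C^\times$ such that $\lambda F_1$ and $\lambda F_2/2\pi i$ form a $\Qb$-basis of $L$. The first of them spans $(T_1-1)L$.
\end{lem}

\begin{proof}
By irreducibility $T_0$ is not scalar, so its eigenvector $F_2$ spans a full eigenspace. This eigenspace is defined over $\Qb$, hence $\lambda F_2/2\pi i\in L$ for some $\lambda\ne0$. By \eqref{log}, $T_1-1$ sends this element to $-\lambda F_1$, and it kills $F_1$.
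\end{proof}

\subsection{Key Lemma 3}
Let $y=\kappa'F_1+\kappa F_2$ be any solution on $(0,1)$. By \eqref{normal}, $y$ and $Dy$ are $O(t^\epsilon)$ at $0$ for some $\epsilon>0$. So the integral
\[
m(s):=\int_0^1t^{s-1}y(t)\,dt
\]
converges for $s\ge0$.

\begin{lem}[Key Lemma 3]\label{key3}
For $s\ge0$ we have
\begin{equation}\label{rec}
(s+1-v_1)(s+1-v_2)\,m(s+1)-(s+u_1)(s+u_2)\,m(s)=\kappa ,
\end{equation}
and in $M_\C^\varphi$ we have
\begin{equation}\label{comparison}
2\pi i\,[y]=m(0)\,\xi_1+\kappa\,\xi_2 .
\end{equation}
\end{lem}

\begin{proof}
Put $z:=(1-t)Dy$. By \eqref{log}, $z\to\kappa$ as $t\to1$. By \eqref{normal}, the equation $Py=0$ reads
\[
(D-u_1-u_2)z+(u_1u_2-v_1v_2t)y=0 .
\]
Multiply by $t^{s-1}$ and integrate by parts. Since $\int_0^1t^{s-1}z\,dt=(s+1)m(s+1)-s\,m(s)$, we obtain
\[
\kappa-(s+u_1+u_2)\bigl((s+1)m(s+1)-s\,m(s)\bigr)+u_1u_2\,m(s)-v_1v_2\,m(s+1)=0 .
\]
As $u_1+u_2=1-v_1-v_2$, this is \eqref{rec}.

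Now consider the Cauchy transform
\[
g(t):=\int_0^1\frac{y(w)}{w-t}\,dw,\qquad t\in S_1 .
\]
For $|t|>1$ we have $g=-\sum_{n\ge1}m(n)t^{-n}$. Since
\[
Pt^{-n}=(n+u_1)(n+u_2)t^{-n}-(n-v_1)(n-v_2)t^{1-n},
\]
the relation \eqref{rec} for $s=0,1,2,\dots$ gives
\[
Pg=u_1u_2\,m(0)+\kappa\sum_{n\ge0}t^{-n}=u_1u_2\,m(0)+\kappa\frac t{t-1}=:r .
\]
By analytic continuation, $Pg=r$ on all of $S_1$.

Choose $h$ on the strip $S_2$ with $Ph=r$. Then $\partial r$ is represented by the cocycle $g-h$ on $S_1\cap S_2$. Its restrictions to the upper and lower halves extend to solutions $y_+$ and $y_-$ of $P$ on $S_2$, so $\partial r=[y_+-y_-]$. On $(0,1)$, the difference $y_+-y_-$ is the jump $g(t+i0)-g(t-i0)$, which equals $2\pi i\,y(t)$ by Cauchy's formula. This proves \eqref{comparison}.
\end{proof}

\subsection{The period matrix}
Put
\[
G:=\Gamma\left({u_1,\ u_2\atop1-v_1,\ 1-v_2}\right)\in\C^\times .
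\]

\begin{prop}\label{matrix}
The classes $\xi_1,\xi_2$ form a basis of $M_\dR^\varphi$, and the classes
\[
2\pi i\,G\,\xi_1,\qquad R(u_1)\,\xi_1+\xi_2
\]
form a basis of $M(2)_B^\varphi$. In both bases the first vector spans the part coming from $H$.
\end{prop}

\begin{proof}
We compute $m(0)$ by termwise integration. This is allowed because in each of the two series the coefficients eventually have constant sign. For $y=F_2$ we get $m(0)=R(u_1)$. For $y=F_1$ we use Gauss's summation formula \cite[15.4.20]{NIST}, which applies since $u_1+1-a-b=u_2>0$:
\[
m(0)=\sum_{n\ge0}\frac{(a)_n(b)_n}{n!^2}B(u_1,n+1)
=\frac1{u_1}\,{}_2F_1\left({a,b\atop u_1+1};1\right)=G .
\]
Hence \eqref{comparison} gives
\begin{equation}\label{two}
2\pi i\,[F_1]=G\,\xi_1,\qquad2\pi i\,[F_2]=R(u_1)\,\xi_1+\xi_2 .
\end{equation}

By \eqref{seqB} and Lemma \ref{key2}, the classes $\lambda[F_1]$ and $\lambda[F_2]/2\pi i$ form a basis of $M_B^\varphi$, and the first spans $H_B^\varphi$. So \eqref{two} shows that $\xi_1,\xi_2$ span $M^\varphi_\C$ and that $\xi_1\in H_\C^\varphi$. This proves the assertions on the de Rham side.

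In $E_\C^\varphi$, the second relation of \eqref{two} becomes
\[
\xi_2=\frac{(2\pi i)^2}{\lambda}\cdot\frac{\lambda[F_2]}{2\pi i},
\]
so that $\Per(E^\varphi)\sim(2\pi i)^2/\lambda$. By Lemma \ref{tate}, $\lambda$ is algebraic. Therefore $(2\pi i)^2[F_1]$ and $2\pi i[F_2]$ form a basis of $M(2)_B^\varphi$, and by \eqref{two} this is the basis in the statement.
\end{proof}

\section{Proof of the Period Formula}

Apply \S\ref{key-sect} with $\varphi=\psi$. By Proposition \ref{matrix}, $H_\dR^\psi$ is spanned by $\xi_1$ and $H_B^\psi$ by $(2\pi i)^{-1}G\xi_1$. Hence $\Per(H^\psi)\sim2\pi i/G$. By \eqref{exponents} we may take
\[
u_j\equiv-(k/l+\a_j^\chi),\qquad v_j\equiv k/l-\b_j^\chi\pmod\Z .
\]
The formulas $\Gamma(s+1)=s\Gamma(s)$ and $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$ then give
\[
\Gamma(u_j)\sim\frac\pi{\Gamma(k/l+\a_j^\chi)},\qquad
\Gamma(1-v_j)\sim\frac\pi{\Gamma(k/l-\b_j^\chi)} .
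\]
Substituting these into $2\pi i/G$ proves Theorem \ref{period}.\qed

\section{Proof of the Regulator Formula}

Apply \S\ref{key-sect} with $\varphi=\ol\psi$. The statement does not depend on the representative $\a_2^\chi$, so we may assume $\a_1^\chi+\a_2^\chi+\b_1^\chi+\b_2^\chi=1$. By \eqref{exponents} we may take
\[
u_j=\a_j^\chi+k/l+n,\qquad v_j=\b_j^\chi-k/l-n
\]
with a large integer $n$. Then $a$ and $b$ are the numbers in the theorem, they are not integers by Lemma \ref{key1}, and $u_1=u+n$.

Let $x_B$ and $x_\dR$ be the lifts of $x$ as in \S\ref{ext-sect}. By Proposition \ref{matrix}, their $\varphi$-components have the form
\[
x_B^\varphi=A\bigl(R(u_1)\xi_1+\xi_2\bigr)+A'\cdot2\pi i\,G\,\xi_1,\qquad
x_\dR^\varphi=A\,\xi_2+A''\xi_1
\]
with $A,A',A''\in\Qb$. The coefficient of $\xi_2$ is the same in both, since both map to $x^\varphi$. If $x\ne0$, then $x^\varphi\ne0$ because $K_i$ is a field, and so $A\ne0$. The term with $A'$ lies in $H(2)_B^\varphi$. Hence, with respect to the basis $\xi_1$,
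\begin{equation}\label{rho}
\rho^{\ol\psi}(x)=A\,R(u_1)-A'' .
\end{equation}

It remains to replace $u_1$ by $u$. For $y=F_2$ we have $m(s)=R(u_1+s)$ and $\kappa=1$. So \eqref{rec} extends to an identity of meromorphic functions of $s$. At an integer $s$, its four linear factors are non-zero rational numbers and $m$ has no pole. Taking $s=-1,\dots,-n$, we obtain
\[
R(u_1)\in\Q^\times R(u)+\Q .
\]
Together with \eqref{rho} and \eqref{R-def}, this proves Theorem \ref{regulator}.\qed

\end{document}
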